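\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\Pc}{\mathbb{P}^{\mathrm{can}}}
\newcommand{\Ec}{\mathbb{E}^{\mathrm{can}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bc}{b_{\mathrm{c}}}
\newcommand{\rc}{\rho_{\mathrm{c}}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact Tail Asymptotics for the Condensate of the Canonical Ideal Bose Gas}
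\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ground state occupation $N_0$ of an ideal gas of $N$ bosons in the canonical ensemble. For every spectrum, every temperature and every $n<N$, we show that a saddle-point formula gives the probabilities of $N_0=n$ and $N_0\ge n$ within a factor $2$, and that a corrected formula gives them with relative error $O(1/(N-n))$. Under a Weyl law we obtain both tails up to a factor $1+o(1)$, from the edge of the typical fluctuations to the endpoints $0$ and $N$. This sharpens the large-deviation estimates of Deuchert and Li, extends them to all scales and temperatures, and removes their additional spectral hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}
\subsection{Background}
Experiments with cold atoms now resolve the fluctuations of the number $N_0$ of condensed particles \cite{Christensen}, and even entire counting distributions \cite{Herce}. The reference model for such measurements is the ideal Bose gas with a fixed particle number $N$. Chatterjee and Diaconis \cite{CD} found the limit law of $N_0$ in the condensed phase for all traps whose eigenvalue counting function grows like $L\lambda^\alpha$ with $\alpha\ge1$. It is Gaussian exactly when $\alpha\ge2$. For $\alpha<2$ they also bounded the tails of the limit law, with constants in the exponents that do not match.

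The work closest to ours is that of Deuchert and Li \cite{DL}. They computed the leading order of the logarithm of the probability that $N_0$ lies below $(1-\eta)$ times its mean, or above $(1+\eta)$ times its mean, and found different speeds on the two sides. Their theorem concerns fixed $\eta$ and temperatures below a fixed fraction of the critical one. It omits the value of $\eta$ for which the threshold reaches $N$. For $\alpha=1$ it needs a hypothesis on the spectrum that does not follow from the Weyl law.

In this article we determine the probabilities themselves, rather than their logarithms, and we remove these restrictions. The basis is a saddle-point formula whose error is bounded by absolute constants, with no assumption on the spectrum. Under the Weyl law it leads to exact asymptotics for both tails, and to explicit rates for all deviations between the regimes of \cite{CD} and \cite{DL}.

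Saddle-point methods for the Bose gas have a long history in physics. Holthaus and Kalinowski \cite{HK}, following Dingle, treat the ground state pole separately. They find that the Gaussian approximation to the partition function is off by the factor $e/\sqrt{2\pi}$ in the condensed phase. The critical region is analysed in \cite{KK}, and the gas in a box in \cite{GLS}. These works do not aim at rigorous uniform error bounds.

On the probabilistic side, tail bounds for sums of geometric variables are given in \cite{Janson,JLWZ}. Our right-tail formula has the shape found by Bahadur and Rao \cite{BR} for i.i.d.\ sums and by Lifshits \cite{Lifshits} for small values of a fixed random series. The first of our left-tail formulas is an analogue of Zolotarev's result \cite{Zolotarev} for a fixed weighted sum of $\chi^2$ variables. Our two-sided bound adapts to the lattice an inequality of Fradelizi \cite{Fradelizi} and a contour argument of Tang \cite{Tang}.

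\subsection{Mathematical Setup}
Let $0=E_0\le E_1\le\dots$ be a finite or infinite list of at least two energy levels, and let $\beta>0$ satisfy $\sum_je^{-\beta E_j}<\infty$. The canonical measure $\Pc$ gives a sequence $(n_j)_{j\ge0}$ of nonnegative integers with sum $N$ a weight proportional to $\exp(-\beta\sum_jE_jn_j)$. We write $N_0$ for the coordinate $n_0$.

For $i\in\{0,1\}$ we define partition functions of the levels $j\ge i$ by
\begin{equation}
Q_i(m)=\sum_{n_i+n_{i+1}+\dots=m}e^{-\beta\sum_{j\ge i}E_jn_j},\qquad
\Lambda_i(s)=-\sum_{j\ge i}\log\bigl(1-e^{s-\beta E_j}\bigr),\quad s<\beta E_i .
\end{equation}
Removing $n$ particles from the ground state shows that
\begin{equation}\label{eq:ratios}
\Pc(N_0=n)=\frac{Q_1(N-n)}{Q_0(N)},\qquad \Pc(N_0\ge n)=\frac{Q_0(N-n)}{Q_0(N)} .
\end{equation}
For an integer $m\ge1$, let $s=s_i(m)$ be the unique solution of $\Lambda_i'(s)=m$, and put
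\begin{equation}\label{eq:mu}
\mu_j=\frac1{e^{\beta E_j-s}-1},\qquad v_j=\mu_j(1+\mu_j),\qquad \sigma^2=\sum_{j\ge i}v_j=\Lambda_i''(s)\ge m .
\end{equation}
The saddle-point approximation to $Q_i(m)$, without its numerical constant, is
\begin{equation}
S_i(m)=\sigma^{-1}e^{\Lambda_i(s)-ms}.
\end{equation}
The constant will depend on the probability measure
\begin{equation}\label{eq:nu}
\nu_i(m)=\sum_{j\ge i}\frac{v_j}{\sigma^2}\,\delta_{(\mu_j+1/2)/\sigma},
\end{equation}
which is supported in $[0,2]$ because $(\mu_j+\frac12)^2=v_j+\frac14$. For a probability measure $\nu$ on $[0,2]$ we set
\begin{equation}\label{eq:Theta}
\Theta(\nu)=\frac1\pi\im\int_0^{\infty e^{\ii\pi/3}}e^{\Phi_\nu(u)}\,\dd u,\qquad
\Phi_\nu(u)=\int\Bigl(\int_0^u\frac{z\,\dd z}{1-az}\Bigr)\nu(\dd a).
\end{equation}
For example, $\Theta(\delta_0)=(2\pi)^{-1/2}$ and $\Theta(\delta_1)=e^{-1}$. The ratio of these two values is the factor found in \cite{HK}.

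Our first theorem needs nothing further. The others use the standing assumption of \cite{CD,DL}.

\begin{assumption}\label{ass}
We have $E_1>0$, and $\#\{j:E_j\le\lambda\}\sim L\lambda^\alpha$ as $\lambda\to\infty$ for some $L>0$ and $\alpha\ge1$.
\end{assumption}

Here $\sim$ means that the ratio tends to one. Under Assumption~\ref{ass} we write $\Lambda=\Lambda_1$ and let $M$ be a random variable with $\PP(M=m)=Q_1(m)e^{-\Lambda(0)}$. It is a sum of independent geometric variables with means $1/(e^{\beta E_j}-1)$, $j\ge1$. As in \cite[Lemma~3.4]{CD},
\begin{equation}\label{eq:cond}
\Pc(N_0=n)=D^{-1}\,\PP(M=N-n),\qquad D=\PP(M\le N).
\end{equation}
The mean, variance and Legendre transform associated with $M$ are
\begin{equation}
\bar m=\Lambda'(0),\qquad V=\Lambda''(0),\qquad I(m)=\sup_{s<\beta E_1}\{ms-\Lambda(s)+\Lambda(0)\},
\end{equation}
and we put $\bar n=N-\bar m$. With $A=L\Gamma(\alpha+1)$ we have, as $\beta\to0$,
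\begin{equation}\label{eq:mV}
\bar m\sim\begin{cases}L\beta^{-1}\log(1/\beta),&\alpha=1,\\ A\zeta(\alpha)\beta^{-\alpha},&\alpha>1,\end{cases}
\qquad
V\sim\begin{cases}\beta^{-2}\sum_{j\ge1}E_j^{-2},&\alpha<2,\\ 2L\beta^{-2}\log(1/\beta),&\alpha=2,\\ A\zeta(\alpha-1)\beta^{-\alpha},&\alpha>2.\end{cases}
\end{equation}
In particular $D\to1$ whenever $\bar n/\sqrt V\to\infty$.

The left tail involves the multiplicity $g$ of $E_1$ and the quantities
\begin{equation}
m^*=\sum_{j>g}\frac1{e^{\beta(E_j-E_1)}-1},\qquad
K_\beta=e^{-\beta E_1\bar m}\prod_{j>g}\frac{1-e^{-\beta E_j}}{1-e^{-\beta(E_j-E_1)}} .
\end{equation}
For the right tail, let $\Li_a(z)=\sum_{k\ge1}k^{-a}z^k$ and $\rc=A\zeta(\alpha)$, with $\rc=\infty$ if $\alpha=1$. Define
\begin{equation}
J(\rho)=\sup_{t\ge0}\bigl\{A\zeta(\alpha+1)-A\Li_{\alpha+1}(e^{-t})-t\rho\bigr\},\qquad
\kappa(z)=\min\Bigl\{k:\sum_{j=1}^k\frac1{E_j}\ge z\Bigr\}.
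\end{equation}
The function $J$ is continuous on $[0,\infty)$, positive on $[0,\rc)$, and zero from $\rc$ on.

\subsection{Main Results}
We begin with the result that holds for every ideal Bose gas.

\begin{theorem}\label{thm:univ}
There is an absolute constant $C$ such that the following holds for all energy levels, all $\beta$, and all integers $0\le n<N$. Put $m=N-n$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Point probabilities and right tail.} We have
\begin{equation}
\Pc(N_0=n)=\frac{\vartheta_1(m)S_1(m)}{\vartheta_0(N)S_0(N)},\qquad
\Pc(N_0\ge n)=\frac{\vartheta_0(m)S_0(m)}{\vartheta_0(N)S_0(N)},
\end{equation}
where the numbers $\vartheta_i(k)=Q_i(k)/S_i(k)$, $k\ge1$, satisfy
\begin{equation}\label{eq:theta}
2^{-3/2}\le\vartheta_i(k)\le2^{-1/2},\qquad \bigl|\vartheta_i(k)-\Theta(\nu_i(k))\bigr|\le \frac Ck .
\end{equation}
The constant $2^{-3/2}$ is optimal.
\item \textbf{Left tail.} With $s=s_1(m)$,
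\begin{equation}
\Pc(N_0\le n)=(1+\epsilon)\,\Pc(N_0=n)\sum_{k=0}^ne^{-ks},\qquad |\epsilon|\le\frac{C}{\sqrt{|\log\Pc(N_0\le n)|}} .
\end{equation}
\end{enumerate}
\end{theorem}

In the next two theorems Assumption~\ref{ass} holds, $\beta\to0$, and the integers $0\le n\le N$ depend on $\beta$ in an arbitrary way. We write
\begin{equation}
m=N-n,\qquad x=n-\bar n=\bar m-m,\qquad s=s_1(m),\qquad \sigma^2=\Lambda''(s).
\end{equation}

\begin{theorem}\label{thm:exact}
\begin{enumerate}[label=(\alph*)]
\item \textbf{Left tail.} Suppose $x/\sqrt V\to-\infty$. Let $y=m-m^*$, and let $G$ be a standard normal variable. Then
\begin{equation}\label{eq:left}
\Pc(N_0=n)\sim
\begin{dcases}
\frac{K_\beta(\beta E_1)^g}{(g-1)!}\,e^{-\beta E_1|x|}\,y^{g-1},&\frac y{\sqrt V}\to\infty,\\
\frac{K_\beta(\beta E_1)^g}{(g-1)!}\,e^{-\beta E_1|x|}\,V^{\frac{g-1}2}\,\EE\bigl[(u-G)^{g-1}\mathbf 1_{G<u}\bigr],&\frac y{\sqrt V}\to u\in\mathbb R,\\
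\frac{e^{-I(m)}}{\sqrt{2\pi V}},&\frac y{\sqrt V}\to-\infty .
\end{dcases}
\end{equation}
In the third case $I(m)\sim x^2/(2V)$. In all cases
\begin{equation}\label{eq:leftsum}
\Pc(N_0\le n)\sim\frac{1-e^{-(n+1)s_*}}{s_*}\,\Pc(N_0=n),\qquad s_*=\min\Bigl\{\beta E_1,\frac{|x|}V\Bigr\}.
\end{equation}
If $\alpha<2$, only the first case occurs, $y\sim|x|$, and
\begin{equation}\label{eq:K}
K_\beta\to e^{-g}\prod_{j>g}\frac{e^{-E_1/E_j}}{1-E_1/E_j}.
\end{equation}
If $\alpha\ge2$, then $m^*-\bar m\sim\beta E_1V$ and $\log K_\beta\sim\beta^2E_1^2V/2$.
\item \textbf{Right tail.} Suppose $x/\sqrt V\to\infty$. If $m\to\infty$, then
\begin{equation}\label{eq:right}
\Pc(N_0=n)\sim\frac{e^{-I(m)}}{D\sigma\sqrt{2\pi}},\qquad
\Pc(N_0\ge n)\sim\frac{e^{-I(m)}}{D(1-e^{s})\sigma\sqrt{2\pi}} .
\end{equation}
If $m$ is fixed, both probabilities are asymptotic to $D^{-1}e^{-\Lambda(0)}(A\beta^{-\alpha})^m/m!$.
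\end{enumerate}
\end{theorem}

The exponent of the right tail is explicit to leading order on every scale.

\begin{theorem}\label{thm:rates}
Suppose $x/\sqrt V\to\infty$. Then $-\log[D\,\Pc(N_0\ge n)]\sim I(m)$, and the following holds.
\begin{enumerate}[label=(\alph*)]
\item If $\beta^\alpha m\to\rho\in[0,\rc)$, then $I(m)\sim\beta^{-\alpha}J(\rho)$.
\item If $\alpha>1$ and $\beta^\alpha x\to0$, then, with $B=\pi\alpha L/|\sin\pi\alpha|$ for $\alpha<2$,
\begin{equation}
I(m)\sim\begin{dcases}
\frac{\alpha-1}\alpha\,B^{-1/(\alpha-1)}(\beta x)^{\alpha/(\alpha-1)},&1<\alpha<2,\\
\frac{\beta^2x^2}{4L\,|\log(\beta+\beta^2x)|},&\alpha=2,\\
\frac{x^2}{2V},&\alpha>2.
\end{dcases}
\end{equation}
\item If $\alpha=1$ and $\beta m\to\infty$, then $I(m)\sim\kappa(\beta x)$.
\end{enumerate}
\end{theorem}

For comparison with \cite[Theorem~1]{DL} we specialize to the scaling used there. For $\alpha>1$ let $\beta=bN^{-1/\alpha}$ and $\bc=\rc^{1/\alpha}$. For $\alpha=1$ let $\beta=bN^{-1}\log N$ and $\bc=L$.

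\begin{corollary}\label{cor}
Let Assumption~\ref{ass} hold, fix $b>0$, and let $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Left tail.} If $b>\bc$ and $0<\eta<1$, then, with $z=\eta\beta E_1\Ec N_0$,
\begin{equation}
\Pc\bigl(N_0<(1-\eta)\Ec N_0\bigr)\sim K_\beta\,\frac{z^{g-1}e^{-z}}{(g-1)!}.
\end{equation}
\item \textbf{Right tail.} Let $b>\bc$, $0<\eta<[(b/\bc)^\alpha-1]^{-1}$ and $m=N-1-\lfloor(1+\eta)\Ec N_0\rfloor$. Then
\begin{equation}
\Pc\bigl(N_0>(1+\eta)\Ec N_0\bigr)\sim\begin{dcases}
\frac{e^{-I(m)}}{(1-e^{-t})\sqrt{2\pi A\beta^{-\alpha}\Li_{\alpha-1}(e^{-t})}},&\alpha>1,\\
\frac{e^{-I(m)}}{\sqrt{2\pi I(m)}},&\alpha=1.
\end{dcases}
\end{equation}
For $\alpha>1$, the number $t>0$ solves $A\Li_\alpha(e^{-t})=\rho$ with $\rho=\bc^\alpha-\eta(b^\alpha-\bc^\alpha)$, and $I(m)\sim\beta^{-\alpha}J(\rho)$. For $\alpha=1$ we have $I(m)\sim\kappa(\eta\beta\,\Ec N_0)$.
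\item \textbf{All temperatures.} If $\alpha>1$ and $0\le p\le1$, then
\begin{equation}
\frac1N\log\Pc(N_0\ge pN)\to-b^{-\alpha}\bigl[J(b^\alpha(1-p))-J(b^\alpha)\bigr].
\end{equation}
If $\alpha=1$ and $\max\{0,1-\bc/b\}<p<1$, then $\log\Pc(N_0\ge pN)\sim-\kappa(\beta(pN-\bar n))$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Every sequence with $|x|/\sqrt V\to\infty$ has a subsequence covered by one of the cases of Theorem~\ref{thm:exact}. If $x>0$, the same is true for Theorem~\ref{thm:rates}. The remaining range $x=O(\sqrt V)$ is covered by Theorem~\ref{thm:univ}. Above the critical region, where $\bar n/\sqrt V\to-\infty$, the normalization $D$ is itself given by Theorem~\ref{thm:exact}(b) with $n=0$.
\item Taking logarithms in Corollary~\ref{cor}(a) and (b) recovers the asymptotics of \cite{DL}. The factors that are invisible there can be large. In the three-dimensional harmonic trap with unit level spacing we have $g=3$ and $\log K_\beta\sim\pi^2/(12\beta)$, which is of order $N^{1/3}$.
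\item For $\alpha=1$, \cite{DL} assumes that $C_{\mathrm E}=\lim_{\beta\to0}[\beta\bar m/L-\log(1/\beta)]$ exists. Lemma~\ref{lem:spec}(d) below gives $\beta\bar m=\sum_{0<E_j\le1/\beta}E_j^{-1}+o(1)$. Their hypothesis therefore implies $\kappa(z)\sim Le^{z/L-C_{\mathrm E}}$, and our rate becomes $Le^{-(1+\eta)C_{\mathrm E}}N^{\eta b/L}\beta^\eta$, which is theirs. In general the rate has a different form. If $E_j=j+j/\sqrt{\log(j+1)}$ for $j\ge1$, and $c=\eta(b-1)$, then
\[
\log\kappa(\eta\beta\,\Ec N_0)=c\log N+2(\eta+\sqrt c)\sqrt{\log N}+O(\log\log N).
\]
\item The exponent in \eqref{eq:right} is the Legendre transform at finite $\beta$. Its lower-order terms depend on more than $L$ and $\alpha$, so it cannot be replaced there by the expressions of Theorem~\ref{thm:rates}. We do not claim that the upper constant $2^{-1/2}$ in \eqref{eq:theta} is optimal.
\end{enumerate}
\end{remark}

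\section{Proofs of the main results}
The letters $c,C$ denote positive constants. They are absolute in Propositions~\ref{prop:bounds} and \ref{prop:local} and in Sections~\ref{sec:bounds}--\ref{sec:univ}. Elsewhere they may depend on the spectrum. We write $a\asymp a'$ if $c\le a/a'\le C$.

\subsection{Preparations and proof strategy}
We first collect the consequences of the Weyl law. Let $\Lambda_*(s)=-\sum_{j>g}\log(1-e^{s-\beta E_j})$ for $s<\beta E_{g+1}$. Both $\Lambda''$ and $\Lambda_*''$ are increasing functions.

\begin{lemma}\label{lem:spec}
Let Assumption~\ref{ass} hold and $\beta\to0$.
\begin{enumerate}[label=(\alph*)]
\item The relations \eqref{eq:mV} hold. Moreover, $\beta^\alpha\Lambda(-t)\to A\Li_{\alpha+1}(e^{-t})$ uniformly in $t\ge0$, and $\beta^\alpha\Lambda'(-t)\to A\Li_\alpha(e^{-t})$ for fixed $t>0$.
\item If $t/\beta\to\infty$, then $\Lambda''(-t)\sim A\beta^{-\alpha}\Li_{\alpha-1}(e^{-t})$.
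\item Fix $R>0$ and $E'\in(E_1,E_{g+1})$. Then $\Lambda''\asymp V$ on $[-R\beta,0]$ and $\Lambda_*''\asymp V$ on $[0,\beta E']$. If $\alpha\ge2$, both relations hold uniformly with $\sim$.
\item Let $\alpha=1$, and let $\phi$ be bounded, piecewise continuous and $O(u^{-2})$ at infinity. Then $\lambda^{-1}\sum_{j\ge1}\phi(E_j/\lambda)\to L\int_0^\infty\phi$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h(\tau)=\tau^\alpha\sum_{j\ge1}e^{-\tau E_j}$. Integration by parts against the counting function shows that $h$ is bounded and that $h(\tau)\to A$ as $\tau\to0$. Hence also $h(\tau)\le2^\alpha e^{-\tau E_1/2}h(\tau/2)\le Ce^{-\tau E_1/2}$. Expanding the logarithm gives
\begin{equation}\label{eq:series}
\beta^\alpha\Lambda^{(l)}(-t)=\sum_{k\ge1}k^{l-1-\alpha}e^{-kt}h(k\beta),\qquad l=0,1,2.
\end{equation}
Dominated convergence proves (a) whenever $l<\alpha$ or $t>0$. If $l=\alpha$ and $t=0$, the terms with $k>\delta/\beta$ contribute $O(1)$ for each fixed $\delta>0$, so the sum is asymptotic to $A\log(1/\beta)$. If $\alpha<2$, we apply dominated convergence to $\beta^2V=\sum_{j\ge1}\beta^2/(4\sinh^2(\beta E_j/2))$, whose terms are at most $E_j^{-2}$.

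For (b), the factor $k^{1-\alpha}$ is nonincreasing. The indices $k>\delta/\beta$ therefore carry at most the fraction $e^{-t\lfloor\delta/\beta\rfloor}\to0$ of the total weight $\sum_kk^{1-\alpha}e^{-kt}$. On the other indices $h(k\beta)$ is close to $A$ if $\delta$ is small.

For (c), the numbers $\Lambda''(-R\beta)$, $\Lambda_*''(0)$ and $\Lambda_*''(\beta E')$ are the variances $V$ of the excited levels $(E_j+R)_{j\ge1}$, $(E_j)_{j>g}$ and $(E_j-E')_{j>g}$. These obey the same Weyl law, so \eqref{eq:mV} and monotonicity give the claim.

For (d), the measures $\lambda^{-1}\sum_j\delta_{E_j/\lambda}$ converge vaguely to $L\,\dd u$ on $[0,\infty)$, and the bound $E_j\ge cj$ controls the tail of the sum.
\end{proof}

The next two propositions do not refer to the Bose gas. Let $(\mu_j)$ be a finite or infinite family of positive numbers whose sum is an integer $m\ge1$. Let $Y$ be a sum of independent geometric variables on $\{0,1,\dots\}$ with means $\mu_j$. Define $v_j$, $\sigma^2=\operatorname{Var}Y\ge1$ and $\nu$ in terms of the $\mu_j$ as in \eqref{eq:mu} and \eqref{eq:nu}, and put
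\[
f(k)=\PP(Y=m+k),\qquad k\in\mathbb Z .
\]

\begin{proposition}[Two-sided bound]\label{prop:bounds}
We have $2^{-3/2}\le\sigma f(0)\le2^{-1/2}$. The lower bound is attained by one geometric variable with mean $1$.
\end{proposition}

\begin{proposition}[Local expansion]\label{prop:local}
We have
\begin{equation}\label{eq:llt}
|\sigma f(0)-\Theta(\nu)|\le\frac C{\sigma^2},\qquad
\Bigl|\sigma f(0)-\frac1{\sqrt{2\pi}}\Bigr|\le C\,\frac{1+\max_j\mu_j}\sigma,
\end{equation}
and, for all $k\in\mathbb Z$,
\begin{equation}\label{eq:lip}
\Bigl|\frac{f(k)}{f(0)}-1\Bigr|\le C\min\Bigl\{\frac{|k|}\sigma,1\Bigr\}.
\end{equation}
\end{proposition}

We use two known facts. Convolutions of log-concave probability sequences are log-concave \cite[Corollary~4.3]{BMM}, so $f$ is log-concave, being a pointwise limit of such convolutions. A log-concave probability sequence with variance $\sigma^2$ has maximum at most $2/\sqrt{1+4\sigma^2}$ \cite[Theorem~1.1]{BMM}. In particular $f\le1/\sigma$.

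Both proofs use the function
\begin{equation}\label{eq:F}
F(w)=e^{-mw}\prod_j\frac1{1+\mu_j-\mu_je^w},\qquad
\frac{F'(w)}{F(w)}=\sum_j\frac{v_j}{(e^w-1)^{-1}-\mu_j}.
\end{equation}
It is meromorphic, has no zeros, and its poles lie in $(0,\infty)+2\pi\ii\mathbb Z$. It equals $\EE e^{w(Y-m)}$ for $\re w\le0$, so
\begin{equation}\label{eq:fourier}
f(k)=\frac1{2\pi\ii}\int_{-\ii\pi}^{\ii\pi}F(w)e^{-kw}\,\dd w .
\end{equation}

The difficulty is that one level, or a few, may carry most of the variance. Then $Y$ is far from Gaussian, and $F$ may decay only like $1/|\sigma w|$ on the imaginary axis. We therefore bend the contour into the right half-plane, where $F$ decays exponentially on the scale $1/\sigma$ for every choice of the $\mu_j$. This is the source of the uniformity.

Sections~\ref{sec:bounds} and \ref{sec:local} prove the two propositions. Section~\ref{sec:univ} deduces Theorem~\ref{thm:univ}, and the remaining sections evaluate its formulas with Lemma~\ref{lem:spec}.

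\subsection{Proof of Proposition~\ref{prop:bounds}}\label{sec:bounds}
\subsubsection*{Upper bound}
This part is a lattice version of the bound in \cite{Fradelizi} for a log-concave density at its mean. Since $\sum_kkf(k)=0$, there is an $r\in(0,1)$ such that
\[
\sum_{k\ge1}kf(k)=\sum_{k\ge1}kf(-k)=f(0)\sum_{k\ge1}kr^k .
\]
Fix a sign and put $d_k=f(\pm k)/f(0)-r^k$ for $k\ge0$. Then $d_0=0$ and $\sum_kkd_k=0$. By log-concavity, either all $d_k$ vanish, or there is a $k_0\ge1$ with $d_k\ge0$ for $k<k_0$ and $d_k<0$ for $k\ge k_0$. Summing $(k_0-k)d_k\ge0$ and $k(k_0-k)d_k\ge0$ gives $\sum_kd_k\ge0$ and $\sum_kk^2d_k\le0$. We add these inequalities for the two signs and obtain
\[
\frac1{f(0)}\ge\frac{1+r}{1-r},\qquad \frac{\sigma^2}{f(0)}\le\frac{2r(1+r)}{(1-r)^3}.
\]
Hence $\sigma^2f(0)^2\le2r/(1+r)^2\le1/2$.

\subsubsection*{Lower bound}
Define $\mu>0$ by $\mu(1+\mu)=\sigma^2$, so that $\mu\ge\mu_j$ for all $j$. We first prove
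\begin{equation}\label{eq:sharp}
\sigma f(0)\ge(1+1/\mu)^{-\mu-1/2}.
\end{equation}
We compare the path of steepest descent with that of a single variable, as Tang \cite{Tang} did for sums of exponential variables. Truncating the family $(\mu_j)$ and rescaling it to have sum $m$ approximates $\sigma$ and $f(0)$. We may thus assume that it has a finite number $\ell$ of members. The following construction also makes sense when $m=\sum_j\mu_j$ is not an integer.

For $w=\xi+\ii\theta$ with $0<\theta<\pi$, write $F=e^\Psi$ with
\[
\Psi(w)=-\sum_j\bigl[\log(1+\mu_j-\mu_je^w)+\mu_jw\bigr],
\]
using the principal logarithm. The number $u=(e^w-1)^{-1}$ has negative imaginary part, and \eqref{eq:F} gives
\begin{equation}\label{eq:impsi}
\im\Psi'(w)=|\im u|\sum_j\frac{v_j}{|u-\mu_j|^2}>0,\qquad |\im u|=\frac{\sin\theta}{2(\cosh\xi-\cos\theta)}.
\end{equation}
So $\im\Psi$ increases strictly with $\xi$, from $-m\theta$ to $\ell(\pi-\theta)-m\theta$. For $\theta<\theta_*=\ell\pi/(\ell+m)$ it has a unique zero $\xi(\theta)$. This zero is smooth in $\theta$ and tends to infinity as $\theta\uparrow\theta_*$.

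For a single variable with mean $a$, and $\theta<\pi/(1+a)$, the zero is
\[
\xi_a(\theta)=\log\frac{(1+a)\sin a\theta}{a\sin((1+a)\theta)}=\chi((1+a)\theta)-\chi(a\theta),\qquad \chi(t)=\log\frac t{\sin t}.
\]
The function $\chi$ is increasing and convex on $(0,\pi)$, so $\xi_a(\theta)$ is positive and increasing in $a$. Let $\theta<\pi/(1+\mu)$. The $j$-th term of $\im\Psi$ increases with $\xi$ and vanishes at $\xi_{\mu_j}(\theta)$. It is therefore negative at $\xi=0$ and nonnegative at $\xi=\xi_\mu(\theta)$. It follows that $\pi/(1+\mu)\le\theta_*$ and
\begin{equation}\label{eq:xi}
0<\xi(\theta)\le\xi_\mu(\theta).
\end{equation}
In particular the path $\xi(\theta)+\ii\theta$ starts at the origin.

On this path $\Psi=-\tau(\theta)$ is real, with $\tau(0+)=0$. Differentiating this identity gives $\tau'=|\Psi'|^2/\im\Psi'$. By \eqref{eq:impsi} and the Cauchy--Schwarz inequality,
\[
\tau'(\theta)\le\frac{2\sigma^2(\cosh\xi(\theta)-\cos\theta)}{\sin\theta},
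\]
with equality for a single variable. Let $\tau_\mu$ belong to the single variable with mean $\mu$, which has the same variance $\sigma^2$. Then \eqref{eq:xi} yields $\tau\le\tau_\mu$ on $(0,\pi/(1+\mu))$.

The path and its mirror image surround the poles of $F$ on $(0,\infty)$, and $F\to0$ uniformly as $\re w\to\infty$. Therefore
\[
\frac1\pi\int_0^{\theta_*}e^{-\tau(\theta)}\,\dd\theta=-\sum_{w>0}\operatorname{Res}_wF .
\]
For integer $m$ the function $F$ is $2\pi\ii$-periodic, and shifting the segment in \eqref{eq:fourier} to the right shows that this number is $f(0)$. For the single variable with mean $\mu$ it is $\mu^\mu(1+\mu)^{-1-\mu}$. Hence $f(0)\ge\mu^\mu(1+\mu)^{-1-\mu}$, which is \eqref{eq:sharp}.

The function $(\mu+\frac12)\log(1+1/\mu)=\sum_{k\ge0}(2\mu+1)^{-2k}/(2k+1)$ is decreasing. If $m\ge2$, then $\sigma^2\ge2$ and $\mu\ge1$, so \eqref{eq:sharp} gives $\sigma f(0)\ge2^{-3/2}$.

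It remains to treat $m=1$. Put $a^2=\sum_j\mu_j^2\le1$. Then
\[
\sigma^2=1+a^2,\qquad f(0)=\sum_j\frac{\mu_j}{1+\mu_j}\ \prod_j\frac1{1+\mu_j}.
\]
By Jensen's inequality the sum is at least $1/(1+a^2)$. Since $(z-\log(1+z))/z^2$ decreases and $\mu_j\le a$, we have $\sum_j\log(1+\mu_j)\le1-a+\log(1+a)$. Thus
\[
\log(\sigma f(0))\ge a-1-\log(1+a)-\tfrac12\log(1+a^2).
\]
The right side decreases on $[0,1]$ and equals $-\frac32\log2$ at $a=1$. Finally, one variable with mean $1$ has $\sigma=\sqrt2$ and $f(0)=1/4$. \qed

\subsection{Proof of Proposition~\ref{prop:local}}\label{sec:local}
Let $\omega=e^{\ii\pi/3}$. For $t\ge0$ we have $|1-t\omega|^2=1-t+t^2$, and hence
\begin{equation}\label{eq:ray}
|1-t\omega|\ge\frac{1+t}2,\qquad
\re\frac{\omega^2}{1-t\omega}=-\frac{1+t}{2(1-t+t^2)}\le-\frac1{2(1+t)} .
\end{equation}
For every probability measure $\nu$ on $[0,2]$ this gives $\frac{\dd}{\dd r}\re\Phi_\nu(r\omega)\le-r/(2+4r)$, so that
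\begin{equation}\label{eq:Phidecay}
\re\Phi_\nu(r\omega)\le-(r-1)/6,\qquad r\ge0 .
\end{equation}
In particular the integral in \eqref{eq:Theta} converges.

We now compare $F(w)$ with $e^{\Phi_\nu(\sigma w)}$ for $w=r\omega$, $0\le r\le1/6$. Write $(e^w-1)^{-1}=w^{-1}-\frac12+d(w)$. The expansion $d(w)=\sum_{k\ge1}2w/(w^2+4\pi^2k^2)$ shows that $|d(w)|\le r$. With $c_j=\mu_j+\frac12\le2\sigma$ we have
\[
\frac{F'(w)}{F(w)}=\sum_j\frac{v_jw}{1-c_jw+wd(w)},\qquad
\frac{\dd}{\dd w}\Phi_\nu(\sigma w)=\sum_j\frac{v_jw}{1-c_jw}.
\]
By \eqref{eq:ray}, the two denominators have modulus at least $(1+c_jr)/4$ and $(1+c_jr)/2$. The $j$-th terms of the two sums therefore differ by at most $8v_jr^3/(1+c_jr)$.

This has two consequences. First, integration along the ray gives
\begin{equation}\label{eq:diff}
|\log F(w)-\Phi_\nu(\sigma w)|\le2\sigma^2r^4 .
\end{equation}
Second, since $8r^2<1/4$, \eqref{eq:ray} gives
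\[
\frac{\dd}{\dd r}\log|F(r\omega)|\le-\sum_j\frac{v_jr}{4(1+c_jr)}\le-\frac{\sigma^2r}{4(1+2\sigma r)},
\]
and hence
\begin{equation}\label{eq:Fdecay}
|F(r\omega)|\le e^{-(\sigma r-1)/12},\qquad 0\le r\le1/6 .
\end{equation}

Let $\gamma$ be the segment from $0$ to $\omega/6$, followed by the vertical segment from $\omega/6$ to $1/12+\ii\pi$. On the vertical part each factor $|1+\mu_j-\mu_je^w|$ increases with $\im w$. So there $|F|\le|F(\omega/6)|\le Ce^{-\sigma/72}$. We deform the segment in \eqref{eq:fourier} into $\gamma$ and its mirror image. No pole is crossed, and the horizontal pieces at height $\pm\pi$ cancel by periodicity. Thus
\begin{equation}\label{eq:gamma}
f(k)=\frac1\pi\im\int_\gamma F(w)e^{-kw}\,\dd w .
\end{equation}

We take $k=0$ and use $|e^z-e^{z'}|\le|z-z'|\max\{|e^z|,|e^{z'}|\}$ together with \eqref{eq:Phidecay}--\eqref{eq:Fdecay}. This gives
\[
|\sigma f(0)-\Theta(\nu)|\le C\sigma\int_0^{1/6}\sigma^2r^4e^{-\sigma r/12}\,\dd r+C\sigma e^{-\sigma/72}\le\frac C{\sigma^2}.
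\]
By \eqref{eq:ray} we also have $|\Phi_\nu(r\omega)-\Phi_{\delta_0}(r\omega)|\le Cr^3\int a\,\nu(\dd a)$. With \eqref{eq:Phidecay} this yields $|\Theta(\nu)-\Theta(\delta_0)|\le C\max_jc_j/\sigma$. Since $\Phi_{\delta_0}(u)=u^2/2$, we have $\Theta(\delta_0)=(2\pi)^{-1/2}$, and \eqref{eq:llt} follows.

For $|k|\le\sigma/12$ we insert $|e^{-kw}-1|\le|k||w|e^{\sigma\re w/12}$ into \eqref{eq:gamma} and find
\[
|f(k)-f(0)|\le C|k|\int_0^{1/6}re^{-\sigma r/24}\,\dd r+C|k|e^{-\sigma/144}\le\frac{C|k|}{\sigma^2}.
\]
Since $f(0)\ge2^{-3/2}/\sigma$, this proves \eqref{eq:lip} for such $k$. For all other $k$ it follows from $0\le f(k)\le1/\sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:univ}}\label{sec:univ}
Let $Y$ have the means $(\mu_j)_{j\ge i}$ from \eqref{eq:mu}, with $s=s_i(m)$. Comparing weights of configurations gives
\begin{equation}\label{eq:tilt}
Q_i(m+k)=e^{\Lambda_i(s)-(m+k)s}f(k).
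\end{equation}
So $\vartheta_i(m)=\sigma f(0)$, and part (a) follows from \eqref{eq:ratios}, the two propositions and $\sigma^2\ge m$. The lower bound is attained for a two-level system with $i=m=1$.

For part (b) take $i=1$. By \eqref{eq:ratios} and \eqref{eq:tilt},
\begin{equation}\label{eq:shift}
\frac{\Pc(N_0=n-k)}{\Pc(N_0=n)}=e^{-ks}\,\frac{f(k)}{f(0)},\qquad k\le n .
\end{equation}
Let $s_+=\max\{s,0\}$. The mean of $k\in\{0,\dots,n\}$ under the weights $e^{-ks}$ is at most $\min\{n,1/s_+\}$. By \eqref{eq:lip} there is an absolute constant $c_0\in(0,1)$ such that $f(k)\ge1/(6\sigma)$ for $|k|\le c_0\sigma$. Again by \eqref{eq:lip},
\[
|\epsilon|\le C\delta,\qquad\text{where}\quad\delta=\min\Bigl\{\frac n\sigma,\frac1{s_+\sigma},c_0\Bigr\}.
\]

It remains to bound $\delta$, which we may assume positive. For $0\le k\le\delta\sigma$ we have $k\le n$ and $ks\le1$, so $\sum_{k=0}^ne^{-ks}f(k)\ge\delta/(6e)$. Since $\Lambda_1''$ is increasing,
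\[
\sum_{k<0}e^{-ks}f(k)\le\EE e^{-s_+(Y-m)}\le e^{s_+^2\sigma^2/2}\le e^{1/(2\delta^2)} .
\]
By \eqref{eq:shift}, the ratio of these two sums is $\Pc(N_0\le n)/\Pc(N_0>n)$. Hence $\Pc(N_0\le n)\ge e^{-C/\delta^2}$, which is the required bound. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}
By \eqref{eq:cond} and \eqref{eq:tilt} we have, for $m\ge1$,
\begin{equation}\label{eq:local}
D\,\Pc(N_0=n)=\PP(M=m)=\vartheta_1(m)\,\frac{e^{-I(m)}}\sigma .
\end{equation}
We also recall from \eqref{eq:mV} that $\beta\sqrt V\asymp1$ if $\alpha<2$, and $\beta\sqrt V\to\infty$ if $\alpha\ge2$.

\subsubsection*{Left tail}
Since $n\ge0$, we have $\bar n\ge|x|$. Chebyshev's inequality gives $D\to1$ and $\Pc(N_0\le n)\to0$. Moreover $0<s<\beta E_1$.

We start with $m^*$ and $K_\beta$. We have $m^*=\Lambda_*'(\beta E_1)$ and $\bar m=\Lambda_*'(0)+g/(e^{\beta E_1}-1)$, so
\[
m^*-\bar m=\int_0^{\beta E_1}\Lambda_*''(r)\,\dd r-\frac g{e^{\beta E_1}-1},\qquad
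\log K_\beta=\int_0^{\beta E_1}(\beta E_1-r)\Lambda_*''(r)\,\dd r-\frac{g\beta E_1}{e^{\beta E_1}-1}.
\]
For $\alpha\ge2$, Lemma~\ref{lem:spec}(c) gives the stated asymptotics of both quantities. For $\alpha<2$ it gives $m^*-\bar m=O(\sqrt V)$, so $y\sim|x|$ and we are in the first case of \eqref{eq:left}. For such $\alpha$ and $0\le\lambda\le E_1$, we also have $\beta^2\Lambda_*''(\beta\lambda)\to\sum_{j>g}(E_j-\lambda)^{-2}$ boundedly. Integrating against $E_1-\lambda$ proves \eqref{eq:K}.

\emph{The first two cases.} Let $M^*$ be a sum of independent geometric variables with means $1/(e^{\beta(E_j-E_1)}-1)$, $j>g$, so that $\EE M^*=m^*$. The levels $1,\dots,g$ together have a negative binomial occupation number. Summing over the occupation of the other levels gives the identity
\begin{equation}\label{eq:pole}
\PP(M=m)=(1-e^{-\beta E_1})^gK_\beta\,e^{-\beta E_1|x|}\;\EE\Bigl[\binom{m-M^*+g-1}{g-1}\mathbf 1_{M^*\le m}\Bigr].
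\end{equation}
Put $W=(M^*-m^*)/\sqrt V$. By Taylor's formula, $\log\EE e^{zW}=z^2\Lambda_*''(r)/(2V)$ for some $r$ within $|z|/\sqrt V$ of $\beta E_1$. By Lemma~\ref{lem:spec}(c), this is bounded for $|z|\le c$, and for $\alpha\ge2$ it tends to $z^2/2$ for every real $z$. So all moments of $W$ are bounded, and $W$ converges in law to $G$ if $\alpha\ge2$. Inserting $m-M^*=y-\sqrt V\,W$ into \eqref{eq:pole} proves the first two cases of \eqref{eq:left}.

In these cases $s\sim\beta E_1$. Indeed, for fixed $0<\delta<1$,
\[
\Lambda'((1-\delta)\beta E_1)\le\frac g{\delta\beta E_1}+m^*-c\delta\beta V .
\]
The right side is eventually smaller than $m=m^*+y$. In the first case this holds because $\beta y\to\infty$, and in the second because $\beta\sqrt V\to\infty$.

We also have $s_*\sim\beta E_1$ in these cases. For $\alpha<2$ this follows from $|x|/(\beta V)\to\infty$. For $\alpha\ge2$ it follows from $|x|=y+m^*-\bar m\ge(1+o(1))\beta E_1V$.

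\emph{The third case.} Here $\alpha\ge2$. Put $\delta=\beta E_1-s$. Then $y\ge\Lambda_*'(s)-\Lambda_*'(\beta E_1)\ge-C\delta V$, so $\delta\sqrt V\to\infty$. On $[0,s]$ the levels $1,\dots,g$ thus contribute at most $g/\delta^2=o(V)$ to $\Lambda''$, and $\Lambda''\sim V$ uniformly there. It follows that
\[
\sigma^2\sim V,\qquad |x|=\int_0^s\Lambda''(r)\,\dd r\sim sV,\qquad I(m)=\int_0^sr\Lambda''(r)\,\dd r\sim\frac{x^2}{2V}.
\]
In particular $s\sim s_*$, because $s<\beta E_1$. Since $\max_j\mu_j\le1/\delta=o(\sigma)$, \eqref{eq:llt} gives $\vartheta_1(m)\to(2\pi)^{-1/2}$. Now \eqref{eq:local} proves the third case of \eqref{eq:left}.

In all cases $s\sim s_*\to0$, so \eqref{eq:leftsum} follows from Theorem~\ref{thm:univ}(b).

\subsubsection*{Right tail}
Let $m\to\infty$ and put $t=-s>0$. Then
\begin{equation}\label{eq:xI}
x=\int_0^t\Lambda''(-r)\,\dd r,\qquad I(m)=\int_0^tr\Lambda''(-r)\,\dd r .
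\end{equation}
The first identity gives $x\le tV$, so $t\sqrt V\to\infty$. We claim that $t\sigma\to\infty$. By passing to subsequences it suffices to consider three situations.
\begin{itemize}
\item If $t=O(\beta)$, then $\sigma^2\asymp V$ by Lemma~\ref{lem:spec}(c).
\item If $t/\beta\to\infty$ and $t\le1$, each level with $0<\beta E_j\le t$ has $v_j\ge c/t^2$. The number of these levels diverges.
\item If $t\ge1$, then $t\sigma\ge\sqrt m$.
\end{itemize}
This proves the claim. Since $\sigma\to\infty$ and $\max_j\mu_j\le1/t$, \eqref{eq:llt} gives $\vartheta_1(m)\to(2\pi)^{-1/2}$. The first relation in \eqref{eq:right} now follows from \eqref{eq:local}. The second follows from \eqref{eq:shift} and \eqref{eq:lip}, which give
\[
\frac{\Pc(N_0\ge n)}{\Pc(N_0=n)}=\sum_{k\ge0}e^{-kt}\frac{f(-k)}{f(0)}=\frac{1+O(1/(t\sigma))}{1-e^{-t}} .
\]

Now let $m$ be fixed, and put $T_k=\sum_{j\ge1}e^{-k\beta E_j}$. Then $\sum_mQ_1(m)z^m=\exp(\sum_kT_kz^k/k)$. Since $T_k\le T_1\sim A\beta^{-\alpha}\to\infty$, we get $Q_1(m)\sim T_1^m/m!$. This term dominates $Q_1(m')$ for all $m'<m$, and \eqref{eq:cond} completes the proof. \qed

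\subsection{Proof of Theorem~\ref{thm:rates}}
Since $m\le\bar m$, the supremum defining $I(m)$ may be restricted to $s\le0$. The uniform convergence in Lemma~\ref{lem:spec}(a) then gives $\beta^\alpha I(m)=J(\beta^\alpha m)+o(1)$, which proves (a).

Next we compare $I(m)$ with the probability. If $m$ is fixed, then $I(m)\sim\beta^{-\alpha}J(0)\sim\Lambda(0)$, and the claim follows from Theorem~\ref{thm:exact}(b). If $m\to\infty$, \eqref{eq:xI} gives $I(m)\ge t^2\sigma^2/2$. The quantity $(1-e^{-t})\sigma$ thus tends to infinity and is at most $\sqrt{2I(m)}$. So the prefactor in \eqref{eq:right} is negligible on the logarithmic scale.

In (b) and (c) we have $m\to\infty$, and also $t\to0$. To see the latter, suppose $t\ge t_0>0$. Then $x\ge t_0\Lambda''(-t_0)\ge c\beta^{-\alpha}$ and $m\le\Lambda'(-t_0)\le C\beta^{-\alpha}$, which contradict the hypotheses of (b) and (c), respectively.

\subsubsection*{The case $\alpha\ge2$}
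If $\alpha>2$, parts (b) and (c) of Lemma~\ref{lem:spec} show that $\Lambda''(-r)\sim V$ uniformly for $0\le r\le t$. Then \eqref{eq:xI} gives $I(m)\sim x^2/(2V)$.

If $\alpha=2$, they show that $\Lambda''(-r)\sim2L\beta^{-2}|\log(r+\beta)|$ uniformly on this range. Put $\ell=|\log(t+\beta)|\to\infty$. We have $0\le|\log(r+\beta)|-\ell\le\log(t/r)$, so \eqref{eq:xI} gives
\[
x\sim2L\beta^{-2}t\ell,\qquad I(m)\sim\frac{xt}2\sim\frac{\beta^2x^2}{4L\ell}.
\]
Finally $t+\beta\le\beta+\beta^2x\le C\ell(t+\beta)$, so $\ell\sim|\log(\beta+\beta^2x)|$.

\subsubsection*{The case $1\le\alpha<2$}
Here $\lambda=t/\beta\to\infty$, because $t\sqrt V\to\infty$. For fixed $R$, the range $r\le R\beta$ contributes $O(1/\beta)$ to $x$ and $O(1)$ to $I(m)$ in \eqref{eq:xI}. On the remaining range we use Lemma~\ref{lem:spec}(b) and the relation $\Li_{\alpha-1}(e^{-r})\sim\Gamma(2-\alpha)r^{\alpha-2}$ as $r\to0$. Letting $R\to\infty$ at the end, we obtain
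\begin{equation}\label{eq:Ilambda}
I(m)\sim\frac{A\Gamma(2-\alpha)}\alpha\,\lambda^\alpha,\qquad\text{and, if $\alpha>1$,}\qquad
\beta x\sim\frac{A\Gamma(2-\alpha)}{\alpha-1}\,\lambda^{\alpha-1}=B\lambda^{\alpha-1}.
\end{equation}
Eliminating $\lambda$ completes the proof of (b).

For $\alpha=1$ we have $I(m)\sim L\lambda$, and we need $\beta x$ up to an additive error $o(1)$. We use
\[
\Bigl|\frac1{4\sinh^2(z/2)}-\frac1{z^2}\Bigr|\le C\min\{1,z^{-2}\},\qquad \sum_{j\ge1}\min\{\beta^2,E_j^{-2}\}\le C\beta .
\]
Together with \eqref{eq:xI}, these bounds give
\[
\beta x=\sum_{j\ge1}\int_0^\lambda\frac{\beta^2\,\dd r}{4\sinh^2(\beta(E_j+r)/2)}=\sum_{j\ge1}\Bigl(\frac1{E_j}-\frac1{E_j+\lambda}\Bigr)+O(t).
\]
The last sum equals $\sum_{0<E_j\le\lambda}E_j^{-1}+\lambda^{-1}\sum_{j\ge1}\phi(E_j/\lambda)$, where $\phi(u)=-1/(1+u)$ for $u\le1$ and $\phi(u)=1/(u(1+u))$ for $u>1$. Since $\int_0^\infty\phi=0$, Lemma~\ref{lem:spec}(d) shows that
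\[
\beta x=\sum_{j=1}^k\frac1{E_j}+o(1),\qquad k=\#\{j\ge1:E_j\le\lambda\}\sim L\lambda .
\]
The relation $E_j\sim j/L$ implies
\begin{equation}\label{eq:kappa}
\kappa(z+a)/\kappa(z)\to e^{a/L}\quad\text{as }z\to\infty,\text{ locally uniformly in }a\in\mathbb R .
\end{equation}
Hence $\kappa(\beta x)\sim k\sim I(m)$, which proves (c). \qed

\subsection{Proof of Corollary~\ref{cor}}
By \eqref{eq:mV} we have $\bar m/N\to(\bc/b)^\alpha$, $\sqrt V=o(N)$ and $\beta V=o(N)$. If $b>\bc$, then $\bar n\asymp N$ and $D\to1$. In this case \eqref{eq:cond} gives
\[
0\le\Ec N_0-\bar n=\frac{\EE[(M-\bar m)\mathbf 1_{M>N}]}D\le\frac V{D\bar n}=o(1/\beta).
\]

For (a) we take $n=\lceil(1-\eta)\Ec N_0\rceil-1$. Then $\beta E_1|x|=z+o(1)$, and $y\sim|x|$ because $m^*-\bar m=O(\beta V)$. Moreover, $s_*=\beta E_1$ for large $N$, and $n\beta\to\infty$. The claim follows from \eqref{eq:leftsum} and the first case of \eqref{eq:left}.

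For (b) we have $x=\eta\,\Ec N_0+o(1/\beta)$ and $m\asymp N$. If $\alpha>1$, then $\beta^\alpha m\to\rho\in(0,\rc)$. Lemma~\ref{lem:spec}(a) gives $s\to-t$, and Lemma~\ref{lem:spec}(b) gives $\sigma^2\sim A\beta^{-\alpha}\Li_{\alpha-1}(e^{-t})$. If $\alpha=1$, Lemma~\ref{lem:spec}(b) and \eqref{eq:Ilambda} give $(1-e^s)^2\sigma^2\sim L|s|/\beta\sim I(m)$. In both cases we conclude with \eqref{eq:right} and Theorem~\ref{thm:rates}, using \eqref{eq:kappa} when $\alpha=1$.

For (c) we use $\Pc(N_0\ge pN)=\PP(M\le(1-p)N)/\PP(M\le N)$. Let $\alpha>1$ and $\beta^\alpha m\to\rho$. Then $-\beta^\alpha\log\PP(M\le m)\to J(\rho)$. For $\rho<\rc$ this is Theorem~\ref{thm:rates}(a). For $\rho\ge\rc$ it follows from monotonicity in $m$, since $J(\rho')\to0$ as $\rho'\uparrow\rc$. We apply this to the numerator and to the denominator.

If $\alpha=1$, Theorem~\ref{thm:rates}(c) and \eqref{eq:kappa} give the stated asymptotics for the numerator. The denominator is at least $\PP(M\le(1-p')N)$ for any admissible $p'<p$. Since $\beta(p-p')N\to\infty$, \eqref{eq:kappa} shows that its logarithm is negligible. \qed

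\end{document}
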